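\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{mycor}[mythm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[mythm]{Definition}
\theoremstyle{remark}
\newtheorem{myrem}[mythm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\stratum}{\bP\Omega^k\cM_{g,n}(\mu)}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ord}{ord}

\title{Ends of strata of $k$-differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14H10, 14H15, 32G15, 32F10}
\keywords{Moduli spaces, $k$-differentials, ends, boundary complex, linear subvarieties}

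\begin{document}

\begin{abstract}
Take a connected component of a projectivized stratum of $k$-differentials. We show that it has exactly one end as soon as its dimension is at least two. This holds for every $k$, every genus and every type, and also for all connected finite covers. For differentials of finite area we prove a quantitative statement, which yields a vanishing range for the homology of the boundary complex of the multi-scale compactification. The range is read off from the signature of the area form on the canonical cover, and the same argument applies to linear subvarieties. Our results extend theorems of Boissy and of Dozier--Grushevsky--Lee to all $k$ and build on a convexity argument of Mondello.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Once the connected components of a moduli space are known, a natural next question is in how many ways one can leave a component. Recall that a connected orbifold has \emph{one end} if the complement of every compact subset has exactly one component that is not relatively compact. In this case the boundary of every compactification is connected.

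For strata of abelian and quadratic differentials of finite area, Boissy \cite{Boi12} proved that every component has one end. Dozier--Grushevsky--Lee \cite{DGL25} determined the ends of all strata of meromorphic abelian differentials. For $k\geq3$ even the connected components were classified only recently, by Apisa--Aygun \cite{AA26}. We refer to \cite{CY26} for a survey of the open questions on the topology of these spaces. In this article we determine the ends for all $k$.

\subsection{Ends of strata}

Fix integers $k\geq1$, $g\geq0$ and $n\geq1$ with $2g-2+n>0$, and a type $\mu=(m_1,\dots,m_n)\in\bZ^n$ with $\sum m_i=k(2g-2)$. The projectivized stratum $\stratum$ parametrizes smooth pointed complex curves $(X,x_1,\dots,x_n)$ such that $\sum m_ix_i$ is the divisor of a $k$-differential. Throughout, a \emph{finite cover} is a connected finite \'etale cover in the sense of orbifolds.

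\begin{mythm}\label{thm:ends}
Let $U$ be a connected component of $\stratum$ of dimension at least two. Then $U$ and all of its finite covers have exactly one end.
\end{mythm}

The components of smaller dimension are points, copies of $\cM_{0,4}$, and modular curves. We list their ends in Section~\ref{subsec:small}, where we also treat the strata before projectivization.

\subsection{Connectivity at infinity}

Every component consists of powers of primitive differentials, so it suffices to study primitive components. If some $m_i\leq-k$, then the stratum is affine by \cite{Che24}. The essential case is therefore the one of \emph{finite area}, where $m_i>-k$ for all $i$. Write $\{a\}\in[0,1)$ for the fractional part of $a\in\bQ$ and set
\begin{equation}\label{eq:c}
c(\mu):=g-2+\sum_{i=1}^n\Big(1-\Big\{\frac{m_i}{k}\Big\}\Big).
\end{equation}
The sum is a positive integer, hence $c(\mu)\geq g-1$.

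\begin{mythm}\label{thm:connectivity}
Let $U\subseteq\stratum$ be a component of dimension $d$ that parametrizes primitive differentials of finite area. Let $V$ be a finite cover of $U$ which is a manifold, and put $c=c(\mu)$.
\begin{enumerate}[(i)]
\item The manifold $V$ has the homotopy type of a CW complex of dimension at most $2d-c$.
\item Every compact subset of $V$ is contained in a relatively compact open set $W$ such that $V$ is obtained from $V\setminus W$, up to homotopy, by attaching finitely many cells of dimension at least $c$.
\item For every coherent analytic sheaf $\mathcal F$ on $V$ and every $j>d-c$ we have $H^j(V,\mathcal F)=0$.
\end{enumerate}
\end{mythm}

In particular, the map $\pi_1(V\setminus W)\to\pi_1(V)$ is surjective for $g\geq3$ and bijective for $g\geq4$.

Let $\overline U$ be the closure of $U$ in the moduli space of multi-scale $k$-differentials of \cite{CMZ24}. This is a smooth compactification of the orbifold $U$ whose boundary $\partial U$ is a normal crossing divisor. Denote the dual complex of $\partial U$ by $\Delta(U)$.

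\begin{mycor}\label{cor:boundary}
In the situation of Theorem~\ref{thm:connectivity} the following hold.
\begin{enumerate}[(i)]
\item The reduced homology $\widetilde H_j(\Delta(U);\bQ)$ vanishes for $j\leq c(\mu)-2$.
\item The restriction map $H^j(\overline U;\bQ)\to H^j(\partial U;\bQ)$ is bijective for $j\leq c(\mu)-2$ and injective for $j=c(\mu)-1$.
\end{enumerate}
\end{mycor}

\subsection{Reduction to the signature of the area form}

A stratum is locally modeled on an eigenspace in the relative cohomology of the canonical cover. The area is a Hermitian form on this eigenspace, and our argument only uses its signature. It therefore applies to any \emph{linear manifold}, i.e.\ to any properly immersed manifold that is locally a complex linear subspace in period coordinates (Definition~\ref{def:linear}).

\begin{mythm}\label{thm:linear}
Let $V$ be a linear manifold of dimension $d$ in a projectivized stratum of $k$-differentials of finite area. Suppose that the area form of $V$ has $p$ positive eigenvalues and a kernel of dimension $\nu$. Then assertions (i), (ii) and (iii) of Theorem~\ref{thm:connectivity} hold with $c=p+\nu-1$. If $p+\nu\geq3$, then $V$ has exactly one end.
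\end{mythm}

The proof has two steps.
\begin{enumerate}
\item We construct a positively curved metric on the tautological line bundle for which a differential is small whenever it has a short saddle connection.
\item We divide the area by this metric. The logarithm of the quotient is an exhaustion function, and its Levi form is positive in those directions in which the area form is not negative.
\end{enumerate}
Both steps are carried out in Section~\ref{sec:exhaustion}. In Section~\ref{sec:topology} we apply Morse theory. This proves Theorem~\ref{thm:ends} for finite area and $g\geq3$. In smaller genus the signature can be too negative, and we use the geometry of $\cM_{g,n}$ instead.

\begin{myrem}
\begin{enumerate}[(i)]
\item We label the marked points. Forgetting the labels is a finite map, so Theorem~\ref{thm:ends} also holds for strata with unlabeled zeros and poles.
\item The proofs use neither the classification of the components nor a description of the boundary divisors. This is the reason why they apply to finite covers without change.
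\item We do not decide whether a linear manifold of dimension at least two with $p+\nu\leq2$ must have one end. Theorem~\ref{thm:ends} shows this for strata, but the general case remains open. See Section~\ref{subsec:limits}.
\end{enumerate}
\end{myrem}

\subsection{Related work and future applications}

The idea of combining the area with inverse lengths of saddle connections is due to Mondello \cite{Mon17}. He used it to show that strata of holomorphic abelian differentials have Dolbeault cohomological dimension at most $g$, which is the case $k=1$ of Theorem~\ref{thm:connectivity}~(iii). Section~\ref{sec:exhaustion} is a variant of his construction, in which strict positivity comes from the ampleness of $\kappa_1$. Lemma~\ref{lem:systole} is the observation behind Gendron's theorem \cite{Gen20} that strata contain no complete curves before projectivization. Whether the projectivized strata of finite area contain such curves is not known in general, see \cite{Mul26} for recent progress. In particular, they are not known to be affine, and this is the difficulty in Theorem~\ref{thm:ends}.

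Corollary~\ref{cor:boundary}~(ii) is the counterpart of the injectivity statement on which Arbarello--Cornalba \cite{AC98} based their inductive computation of the low degree cohomology of $\overline\cM_{g,n}$. We expect it to be similarly useful for compactified strata, whose cohomology is studied for $k=1$ in \cite{CDGM26}.

\section{Strata and the area form}\label{sec:strata}

\subsection{Strata of $k$-differentials}\label{subsec:strata}

The stratum $\stratum$ is a closed substack of $\cM_{g,n}$. It carries the \emph{tautological line bundle} $\eta$, whose fiber is spanned by a $k$-differential $\xi$ with divisor $\sum m_ix_i$. The complement of the zero section of $\eta$ is the stratum $\Omega^k\cM_{g,n}(\mu)$.

A $k$-differential is \emph{primitive} if it is not the $e$-th power of a $(k/e)$-differential for any divisor $e>1$ of $k$. Each component of $\stratum$ coincides with a primitive component of $\bP\Omega^{k/e}\cM_{g,n}(\mu/e)$ for some $e\mid k$. By \cite{BCGGM19} a primitive component is smooth. Its dimension is $2g-2+n$ if $k=1$ and all $m_i\geq0$, and it is $2g-3+n$ otherwise.

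Denote by $\cM_{g,n}[3]$ the moduli space of pointed curves with a level three structure. Every finite cover of a component is dominated by a finite cover that is a smooth quasi-projective variety and finite over $\cM_{g,n}[3]$. A proper surjection cannot increase the number of ends, and its target is compact only if its source is. It thus suffices to prove Theorem~\ref{thm:ends} for these covers. Likewise, vanishing of rational cohomology descends along finite covers.

\subsection{Period coordinates}

Until the end of Section~\ref{sec:exhaustion} we consider primitive differentials of finite area. Such a differential $\xi$ defines a flat metric $|\xi|^{2/k}$ with conical singularities, and we write $\area(\xi)$ for its area.

We recall the \emph{canonical cover} from \cite{BCGGM19}. It is a connected cyclic cover $\pi:\widehat X\to X$ of degree $k$ with deck transformation $\tau$ and a holomorphic abelian differential $\omega$ such that
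\[
\pi^*\xi=\omega^k\qquad\text{and}\qquad\tau^*\omega=\zeta\omega
\]
for a fixed primitive $k$-th root of unity $\zeta$. The cover is unramified away from the marked points, and $x_i$ has $\gcd(k,m_i)$ preimages. Let $\widehat Z$ be the set of all preimages of marked points. Sending $\xi$ to the class of $\omega$ identifies $\Omega^k\cM_{g,n}(\mu)$ locally with an open subset of the eigenspace
\[
H^1(\widehat X,\widehat Z;\bC)_\zeta .
\]
On this space we have the Hermitian form
\[
h(\alpha,\beta):=\frac{i}{2k}\int_{\widehat X}\alpha\wedge\overline\beta ,
\]
which depends only on the images of $\alpha$ and $\beta$ in absolute cohomology. We call it the \emph{area form}, because $h(\omega,\omega)=\area(\xi)$.

\begin{mydef}\label{def:linear}
Let $V$ be a connected complex manifold with a proper holomorphic immersion to a primitive component of $\stratum$. Let $\widetilde V\to V$ be the pull-back of the $\bC^\times$-bundle $\Omega^k\cM_{g,n}(\mu)$. We call $V$ a \emph{linear manifold} if period coordinates map $\widetilde V$ locally onto open subsets of linear subspaces $T\subseteq H^1(\widehat X,\widehat Z;\bC)_\zeta$.

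The \emph{signature} of $V$ is the triple $(p,r,\nu)$ of the numbers of positive, negative and zero eigenvalues of $h|_T$.
\end{mydef}

Both $T$ and $h$ are locally constant, so the signature is well-defined. Note that $\dim V=p+r+\nu-1$ and $p\geq1$. A finite cover of a component is a linear manifold, provided that it is a manifold. More generally, a linear subvariety in the sense of \cite{BDG22} is locally a finite union of linear subspaces. After adding a level structure, the components of its normalization are linear manifolds.

\begin{mylem}\label{lem:signature}
The signature of a primitive component of finite area satisfies $p+\nu-1=c(\mu)$.
\end{mylem}

\begin{proof}
On $H^1(\widehat X;\bC)_\zeta$ the Hodge decomposition is orthogonal for $h$. The form is positive definite on $H^{1,0}(\widehat X)_\zeta$ and negative definite on $H^{0,1}(\widehat X)_\zeta$. The exact sequence
\[
0\longrightarrow\widetilde H^0(\widehat Z;\bC)_\zeta\longrightarrow H^1(\widehat X,\widehat Z;\bC)_\zeta\longrightarrow H^1(\widehat X;\bC)_\zeta\longrightarrow0
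\]
therefore gives $p=\dim H^{1,0}(\widehat X)_\zeta$ and $\nu=\dim\widetilde H^0(\widehat Z;\bC)_\zeta$. For $k=1$ we obtain $p=g$ and $\nu=n-1$, as claimed.

Now let $k\geq2$. The eigenvalue $\zeta$ occurs in the permutation representation on $\pi^{-1}(x_i)$ if and only if this orbit is free, and then it occurs once. Hence
\[
\nu=\#\{\,i \mid k\text{ divides }m_i\,\}.
\]
An element of $H^{1,0}(\widehat X)_\zeta$ has the form $(\varphi\circ\pi)\,\omega$ for a meromorphic function $\varphi$ on $X$. Such a form is holomorphic if and only if it is square integrable. This means that $\varphi$ is holomorphic away from the marked points and that $\ord_{x_i}\varphi+m_i/k>-1$ for all $i$. Consequently,
\[
H^{1,0}(\widehat X)_\zeta\cong H^0(X,\cO_X(D))\qquad\text{for}\qquad D:=\sum_{i=1}^n\lceil m_i/k\rceil\,x_i .
\]
The degree of $D$ is $2g-2+\sum\{-m_i/k\}$. If it equals $2g-2$, then $kD$ is the divisor of $\xi$, and $D$ is not canonical because $\xi$ is primitive. So $D$ is non-special in all cases, and the Riemann--Roch theorem yields
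\[
p=g-1+\sum_{i=1}^n\{-m_i/k\}.
\]
Finally, $1-\{a\}$ equals $\{-a\}$ for $a\notin\bZ$ and equals $1$ for $a\in\bZ$. Adding the formulas for $p$ and $\nu$ gives \eqref{eq:c}.
\end{proof}

\section{An exhaustion function}\label{sec:exhaustion}

Fix a linear manifold $V$ of signature $(p,r,\nu)$. The goal of this section is to find an exhaustion function on $V$ whose Levi form has at least $p+\nu-1$ positive eigenvalues at every point.

It is convenient to describe metrics on $\eta$ by functions. A \emph{weight} is a continuous function $u:\widetilde V\to\bR$ with
\[
u(t\xi)=u(\xi)-\tfrac2k\log|t|\qquad\text{for all }t\in\bC^\times .
\]
We call $u$ \emph{positive} if its pull-back along every local holomorphic section of $\widetilde V\to V$ is strictly plurisubharmonic. The difference of two weights is a function on $V$. So is $u+\log\area$, since $\area(t\xi)=|t|^{2/k}\area(\xi)$.

\subsection{The systole}

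A \emph{saddle connection} is a non-constant straight segment for the flat metric that starts and ends in marked points and has no marked point in its interior. Let $\sys(\xi)$ denote the minimal length of a saddle connection. The same number is obtained from $(\widehat X,\widehat Z,\omega)$, because $\pi$ is an isometric covering away from the marked points. Observe that $-2\log\sys$ has the homogeneity of a weight.

\begin{mylem}\label{lem:systole}
Locally on $\widetilde V$ there are finitely many nowhere vanishing holomorphic functions $z_1,\dots,z_s$ with $\sys=\min_j|z_j|$.
\end{mylem}

\begin{proof}
Fix a point $\xi_0$ and let $\gamma_1,\dots,\gamma_s$ be the saddle connections of minimal length on its canonical cover. They persist on nearby surfaces. Their periods $z_j=\int_{\gamma_j}\omega$ are holomorphic, and $\sys\leq\min_j|z_j|$ near $\xi_0$.

Suppose that the inequality is strict along a sequence $\xi_l\to\xi_0$, and choose a shortest saddle connection $\delta_l$ on the cover of $\xi_l$. A triangulation of the cover of $\xi_0$ by saddle connections persists for large $l$. It identifies the covers by piecewise affine maps whose bi-Lipschitz constants tend to $1$. The altitudes of the triangles are bounded away from zero, and hence so are the lengths of the $\delta_l$. After passing to a subsequence, the $\delta_l$ converge uniformly to a non-constant path that joins two marked points and is straight away from $\widehat Z$. This is a concatenation of saddle connections of total length at most $\sys(\xi_0)$, so it is one of the $\gamma_j$. For large $l$ the paths $\delta_l$ and $\gamma_j$ then have the same class in $H_1(\widehat X,\widehat Z;\bZ)$ up to sign. Thus $\delta_l$ has length $|z_j(\xi_l)|$, a contradiction.
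\end{proof}

\begin{mylem}\label{lem:proper}
The function $\area/\sys^2$ on $V$ has compact sublevel sets.
\end{mylem}

\begin{proof}
In a stratum of holomorphic abelian differentials with marked points, the surfaces of area one without saddle connections shorter than a given $\epsilon>0$ form a compact set, see \cite{KMS86}. Hence on a sublevel set the pointed covers $(\widehat X,\widehat Z)$ stay in a compact subset of their moduli space. The closed hyperbolic geodesics of $\widehat X\setminus\widehat Z$ then have lengths bounded away from zero. Every closed geodesic of $X\setminus\{x_1,\dots,x_n\}$ is covered by one that is at most $k$ times as long, so the same is true downstairs. By Mumford's criterion \cite{Mum71} the image of the sublevel set is relatively compact in $\cM_{g,n}$. The claim follows because the stratum is closed in $\cM_{g,n}$ and $V$ is proper over the stratum.
\end{proof}

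\subsection{A positive weight}

\begin{mylem}\label{lem:ample}
There is a smooth positive weight $u_0$ on $\widetilde V$.
\end{mylem}

\begin{proof}
Let $q$ be the projection of the universal curve over the stratum, let $S_1,\dots,S_n$ be the marked sections, and let $\omega_{\log}:=\omega_q(\sum S_i)$. The universal differential gives an isomorphism
\[
\omega_{\log}^{\otimes k}\cong q^*\eta\otimes\cO\Big(\sum_{i=1}^n(m_i+k)S_i\Big).
\]
We intersect with $\omega_{\log}$, which is trivial along each $S_i$, and push forward. This yields the well-known relation
\[
k\,\kappa_1=(2g-2+n)\,\eta
\]
in the rational Picard group. The class $\kappa_1$ is ample on $\overline\cM_{g,n}$ by \cite{Cor93}. Hence $\eta$ is ample on the preimage of the stratum in $\cM_{g,n}[3]$, where it has a smooth Hermitian metric of positive curvature. The geometric mean of its translates under the deck group is such a metric $\|\cdot\|$ on the stratum itself. Positivity is preserved by immersions, so $u_0(\xi):=-\frac2k\log\|\xi\|$ is as required.
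\end{proof}

For the next step we use Richberg's approximation theorem \cite{Ric68} in the following form, see \cite[Section~2]{Dem92}. Let $\psi$ be a continuous function on a complex manifold with $i\partial\overline\partial\psi\geq\alpha$ for a continuous real $(1,1)$-form $\alpha$. Then for every continuous positive $(1,1)$-form $\beta$ there is a smooth function $\psi'\geq\psi$ with $i\partial\overline\partial\psi'\geq\alpha-\beta$.

\begin{myprop}\label{prop:weight}
There is a smooth positive weight $u$ with $u\geq-2\log\sys$.
\end{myprop}

\begin{proof}
Consider the weight
\[
u_1:=\log\big(e^{u_0}+\sys^{-2}\big)\geq-2\log\sys .
\]
By Lemma~\ref{lem:systole} it is locally the maximum of the finitely many smooth functions $\log(e^{u_0}+|z_j|^{-2})$. For smooth real functions $a$ and $b$ we have
\[
i\partial\overline\partial\log(e^a+e^b)\geq\frac{e^a\,i\partial\overline\partial a+e^b\,i\partial\overline\partial b}{e^a+e^b}.
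\]
We apply this along a local section, with $a=u_0$ and the pluriharmonic function $b=-2\log|z_j|$. It follows that each of the finitely many functions is strictly plurisubharmonic.

Let $\theta$ be the form on $V$ that is given by $i\partial\overline\partial u_0$ along local sections. By the above and a partition of unity, there is a continuous positive $(1,1)$-form $\beta$ on $V$ such that $\psi:=u_1-u_0$ satisfies $i\partial\overline\partial\psi\geq2\beta-\theta$. Richberg's theorem provides a smooth function $\psi'\geq\psi$ with $i\partial\overline\partial\psi'\geq\beta-\theta$. Now set $u:=u_0+\psi'$.
\end{proof}

\subsection{The Levi form}

\begin{myprop}\label{prop:levi}
The smooth function $f:=u+\log\area$ on $V$ has compact sublevel sets. At every point its Levi form is positive definite on a complex subspace of dimension $p+\nu-1$.
\end{myprop}

\begin{proof}
We have $f\geq\log(\area/\sys^2)$ by Proposition~\ref{prop:weight}, so the first claim follows from Lemma~\ref{lem:proper}.

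For the second claim, represent a point of $V$ by a class $\omega\in T$. Since $h(\omega,\omega)>0$, there is an orthogonal decomposition $T=\bC\omega\oplus\omega^\perp$, and $h$ has signature $(p-1,r,\nu)$ on $\omega^\perp$. Choose a subspace $E\subseteq\omega^\perp$ of dimension $p+\nu-1$ on which $h$ is positive semidefinite.

Near $\omega$ the affine space $\omega+\omega^\perp$ is transverse to the $\bC^\times$-orbits. It is therefore both a chart of $V$ and a local holomorphic section of $\widetilde V\to V$. In this chart
\[
f(v)=u(\omega+v)+\log\big(h(\omega,\omega)+h(v,v)\big)\qquad\text{for small }v\in\omega^\perp .
\]
The first summand is strictly plurisubharmonic. The Levi form of the second summand at $v=0$ is $h/h(\omega,\omega)$, which is semipositive on $E$. Hence the Levi form of $f$ is positive definite on $E$.
\end{proof}

\section{The topology at infinity}\label{sec:topology}

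\subsection{Linear manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Put $c=p+\nu-1$ and let $f$ be as in Proposition~\ref{prop:levi}. By the theorem of Andreotti--Grauert \cite{AG62}, coherent cohomology vanishes above degree $d-c$ on any $d$-dimensional complex manifold with a smooth exhaustion function whose Levi form has at least $c$ positive eigenvalues everywhere. This is assertion (iii).

Both properties in Proposition~\ref{prop:levi} are open in the strong $C^2$-topology, so we may assume that $f$ is a Morse function. We claim that every critical point has index at most $2d-c$. Let $Q$ be the real Hessian at such a point, and let $N$ be a real subspace on which $Q$ is negative definite. The Levi form at a vector $v$ is a positive multiple of $Q(v)+Q(iv)$. It is therefore negative definite on the complex subspace $N\cap iN$, which must have complex dimension at most $d-c$. On the other hand,
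\[
\dim_\bC(N\cap iN)\geq\dim_\bR N-d .
\]
This proves the claim, and (i) follows from \cite[Theorem~3.5]{Mil63}.

For (ii), let $t$ be a regular value of $f$ such that $W_t:=\{f<t\}$ contains the given compact set. The function $-f$ has finitely many critical points in $W_t$, each of index at least $c$. So $V$ is obtained from $V\setminus W_t$ by attaching finitely many cells of dimension at least $c$, up to homotopy.

If $c\geq2$, then attaching these cells does not change the set of connected components. Hence $V\setminus W_t$ is non-empty and connected for every regular value $t$, and $V$ has exactly one end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connectivity}]
Combine Theorem~\ref{thm:linear} with Lemma~\ref{lem:signature}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boundary}]
Put $c=c(\mu)$. Theorem~\ref{thm:connectivity}~(i) gives $H^{2d-j}(U;\bQ)=0$ for $j<c$. The top weight cohomology of a smooth Deligne--Mumford stack is computed by the dual complex of a normal crossing compactification. More precisely, by \cite[Theorem~5.8]{CGP21} we have
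\[
\widetilde H_{j-1}(\Delta(U);\bQ)\cong\operatorname{Gr}^W_{2d}H^{2d-j}(U;\bQ),
\]
which implies (i). By Poincar\'e duality, $H^j_c(U;\bQ)=0$ for $j<c$. Now (ii) follows from the exact sequence
\[
H^j_c(U;\bQ)\longrightarrow H^j(\overline U;\bQ)\longrightarrow H^j(\partial U;\bQ)\longrightarrow H^{j+1}_c(U;\bQ).\qedhere
\]
\end{proof}

\subsection{Small genus and infinite area}

We now drop the assumptions that the differentials are primitive and of finite area.

\begin{myprop}\label{prop:small}
Let $V$ be a finite cover of a $d$-dimensional component of $\stratum$, and assume that $V$ is finite over $\cM_{g,n}[3]$.
\begin{enumerate}[(i)]
\item If some $m_i\leq-k$, or if $g\leq1$, or if $(g,n)=(2,1)$, then $V$ is affine. In particular $H^j(V;\bQ)=0$ for $j>d$.
\item If $g=2$, then $H^j(V;\bQ)=0$ for $j>d+1$.
\end{enumerate}
\end{myprop}

\begin{proof}
Projectivized strata of $k$-differentials with a pole of order at least $k$ are affine by \cite{Che24}, and so are their finite covers.

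For $n\geq1$ the forgetful map $\cM_{g,n+1}\to\cM_{g,n}$ is affine, since its source is the complement of a relatively ample divisor in the universal curve. As $\cM_{0,3}$ and $\cM_{1,1}[3]$ are affine, this settles the case $g\leq1$.

Let $g=2$ and recall from \cite{Igu60} that $\cM_2[3]$ is affine. If $n=1$, then $V\to\cM_2[3]$ is proper, because $\cM_{2,1}\to\cM_2$ is. A fiber of positive dimension would give a curve $X$ with $2k\,x\sim kK_X$ for all $x\in X$. The Abel--Jacobi image of $X$ would then be finite, which is absurd. So $V$ is finite over $\cM_2[3]$ and hence affine. The vanishing statement in (i) is the theorem of Andreotti--Frankel, see \cite[Theorem~7.2]{Mil63}.

For (ii), consider the maps
\[
V\xrightarrow{\ a\ }\cM_{2,1}[3]\xrightarrow{\ b\ }\cM_2[3]\xrightarrow{\ e\ }\operatorname{Spec}\bC .
\]
The maps $a$ and $e$ are affine, so $Ra_*$ and $Re_*$ are right exact for the perverse $t$-structure by \cite[Th\'eor\`eme~4.1.1]{BBD82}. The fibers of $b$ are curves, so $Rb_*$ raises perverse degrees by at most one, see \cite[4.2.4]{BBD82}. We apply the three functors to the perverse sheaf $\bQ_V[d]$ and obtain $H^{d+j}(V;\bQ)=0$ for $j>1$.
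\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
By Section~\ref{subsec:strata} we may assume that $U$ is primitive, and it suffices to consider a cover $V$ as in Proposition~\ref{prop:small}. If $g\geq3$ and the area is finite, then $c(\mu)\geq g-1\geq2$. In this case we are done by Lemma~\ref{lem:signature} and Theorem~\ref{thm:linear}.

In all other cases we claim that $H^j(V;\bQ)=0$ for $j\geq2d-1$. In the cases of Proposition~\ref{prop:small}~(i) this holds because $d\geq2$. The only remaining case is $g=2$ and $n\geq2$. There $d\geq2g-3+n\geq3$, so that $2d-1>d+1$ and Proposition~\ref{prop:small}~(ii) applies.

By Poincar\'e duality, $H^0_c(V;\bQ)$ and $H^1_c(V;\bQ)$ vanish. Consider the exact sequence
\[
H^0_c(V;\bQ)\longrightarrow H^0(V;\bQ)\longrightarrow\varinjlim_K H^0(V\setminus K;\bQ)\longrightarrow H^1_c(V;\bQ),
\]
where $K$ runs through the compact subsets of $V$. The direct limit is the space of locally constant functions on the set of ends of $V$. It is one-dimensional, so there is exactly one end.
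\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Strata of small dimension}\label{subsec:small}

By the dimension formula in Section~\ref{subsec:strata}, Theorem~\ref{thm:ends} leaves out precisely the following strata.
\begin{enumerate}[(i)]
\item For $(g,n)=(0,3)$ the stratum is a point and has no end.
\item For $(g,n)=(0,4)$ the stratum is $\cM_{0,4}$ and has three ends.
\item For $(g,n)=(1,1)$ the stratum is $\cM_{1,1}$ and has one end.
\item For $g=1$ and $\mu=(m,-m)$ with $m\neq0$, the components are the modular curves $Y_1(N)$. Here $N>1$ divides $m$ and is the order of $x_1-x_2$. The ends are the cusps. There are $2$, $2$ and $3$ of them for $N=2$, $3$ and $4$, and $\frac12\sum_{e\mid N}\phi(e)\phi(N/e)$ for $N\geq5$, where $\phi$ is Euler's function.
\end{enumerate}

Before projectivization the answer is simpler. Consider a $\bC^\times$-bundle over a connected non-compact base, together with a norm. For a compact subset $K$ of the base and $R>1$, remove all points over $K$ whose norm lies in $[1/R,R]$. What remains is connected, since the loci of norm $>R$ and of norm $<1/R$ are joined by any fiber over a point outside $K$. Thus every component of $\Omega^k\cM_{g,n}(\mu)$ has one end, except for $(g,n)=(0,3)$, where there are two.

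\subsection{A single zero and simple zeros}

Let $k\geq2$ and $g\geq2$. For $\mu=(k(2g-2))$ a primitive component has dimension $2g-2$, and $c(\mu)=g-1$. Its rational cohomology vanishes above degree $3g-3$, whatever the value of $k$.

For $\mu=(1,\dots,1)$ we have $n=k(2g-2)$ and $c(\mu)=n-g$. The boundary complex has dimension at most $n+2g-4$, and its reduced rational homology vanishes in all degrees up to $n-g-2$. So this homology is confined to a range of $3g-2$ degrees, although the dimension of the stratum grows linearly in $k$.

\subsection{Limits of the signature criterion}\label{subsec:limits}

For $k=4$, $g=0$ and $\mu=(1,-3,-3,-3)$ the signature is $(2,0,0)$ and there are three ends. Hence the condition $p+\nu\geq3$ in Theorem~\ref{thm:linear} cannot be weakened without an assumption on the dimension. For $k=3$, $g=2$ and $\mu=(2,2,2)$ the signature is $(2,3,0)$. Here Theorem~\ref{thm:linear} does not decide the number of ends, and Proposition~\ref{prop:small}~(ii) is needed.

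Finally, consider a $\mathrm{GL}_2^+(\bR)$-orbit closure of holomorphic abelian differentials. It is defined by real linear equations by \cite{EMM15}, and the image of its tangent space in absolute cohomology is symplectic by \cite{AEM17}. If the image has dimension $2\rho$ and the kernel has dimension $\nu$, then the signature is $(\rho,\rho,\nu)$. Theorem~\ref{thm:linear} shows that the projectivized orbit closure has one end whenever $\rho+\nu\geq3$.

\end{document}
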